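\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Picard modular groups]{Explicit fundamental domains for the Picard modular groups in higher complex dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit fundamental domains for the Picard modular groups $PU(n,1;\Z[i])$ for $n=3$ and $n=4$. With the case $n=2$ of Francsics and Lax, this covers all dimensions $n\geq2$ in which the group has one cusp. We determine exactly which isometric spheres bound the Ford region. In arbitrary dimension we show that the spheres with dilation parameter $O(n)$ suffice at every cusp, and that this order of growth is best possible.
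\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe fundamental domains for the Picard modular group $\Gamma=PU(n,1;\Z[i])$ in all dimensions $n\geq2$. Put $m=n-1$. The group acts on complex hyperbolic space, realized as
$$D^n=\{z=(w,z_n)\in\C^m\times\C;\ \ h(z)\equiv\Im z_n-\tfrac12|w|^2>0\}.$$
We call $h$ the height. The points of maximal height in their orbits form the Ford region, which is bounded by isometric spheres $|\det G'(z)|=1$, $G\in\Gamma$. The problem is to decide which spheres occur.

Garland and Raghunathan \cite{GR} gave a qualitative description of fundamental domains for rank one lattices. For $n=2$, Francsics and Lax \cite{FL} found an explicit domain for $\Gamma$, cut out of a prism by eight spheres. Falbel, Francsics and Parker \cite{FFP} obtained another domain and a presentation, and Yasaki \cite{Y} constructed a spine. Other rings of integers were treated, again for $n=2$, by Falbel--Parker \cite{FP}, Mark--Paupert \cite{MP}, Deraux \cite{D} and Deraux--Xu \cite{DX}. In higher dimensions, Allcock \cite{A} studied reflection groups of Lorentzian Gaussian lattices, and Xie, Wang and Jiang \cite{XWJ} found generators of $\Gamma$ for $n=3$. To our knowledge, the Ford region has not been determined for any $n\geq3$.

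We need some notation to state our results. Let
$$\E=\{p\in\Z[i]^m;\ |p|^2\text{ is even}\},\qquad
Q_{p,r}(z)=\bigl|r+\tfrac i2|p|^2-i\,w\cdot\bar p+z_n\bigr|^2,$$
where $w\cdot\bar p=\sum w_j\bar p_j$. We use three types of inequalities $\delta^2Q_{p,r}(z)\geq1$:
\begin{equation}\label{table}
\begin{array}{c|c|l|c}
\text{type}&\delta&\text{center }p&r\text{ lies in}\\ \hline
\rm I&1&p\in\E&\Z\\
\rm II&\sqrt2&(1+i)p\in\E,\ \ p\notin\E&\frac12|p|^2+\Z\\
\rm III&2&2p\in\Z[i]^m,\ (1+i)p\notin\Z[i]^m,\ |p|^2\in\Z&\frac12\Z
\end{array}
\end{equation}
Type III is empty for $n\leq3$. Write $w_j=x_j+iy_j$, and let $P$ be the polytope
$$|y_j|\leq x_j\ \ (1\leq j\leq m),\quad x_1\geq\dots\geq x_m,\quad x_1+|y_1|\leq1,\quad x_1+x_2\leq1.$$
The last condition is omitted if $m=1$.

\begin{thm}\label{t1}
Let $n=2,3,4$. Then
$$\F_n=\{z\in D^n;\ \ w\in P,\ \ |\Re z_n|\leq\tfrac12,\ \ \delta^2Q_{p,r}(z)\geq1\}$$
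is a fundamental domain for $\Gamma$. Here $(\delta,p,r)$ runs over the finitely many triples in (\ref{table}) with $|r|\leq n$ and $0\leq\Re p_j\leq1$, $|\Im p_j|\leq1$ for all $j$.
\end{thm}

The next theorem says that (\ref{table}) is the exact list of faces of the Ford region.

\begin{thm}\label{t2}
Let $n=2,3,4$. The Ford region is defined by the inequalities (\ref{table}), and none of them can be omitted. They form $n$ orbits under the stabilizer $\Gamma_\infty$ of $\infty$. These are represented by the first $n$ of the centers
$$(0,0,0),\qquad(1,0,0),\qquad(\tfrac{1+i}2,\tfrac{1+i}2,0),\qquad(\tfrac12,\tfrac12,\tfrac{1+i}2),$$
truncated to $m$ coordinates.
\end{thm}

For $n\geq5$ there are several cusps. Put $\zeta=-iz_n$. A \emph{row} $v=(a,b,c)\in\C\times\C^m\times\C$ is regarded as the function $v(z)=a+b\cdot w+c\zeta$, and we set
$$\langle v,v'\rangle=b\cdot\bar b'-a\bar c'-c\bar a',\qquad q(v)=\langle v,v\rangle.$$
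Let $L$ be the lattice of rows with Gaussian integer entries, and let $\V$ be the set of primitive $v\in L$ that are null, that is, $q(v)=0$. The cusps are the $\Gamma$-orbits in $\V$. Choose representatives $v_1,\dots,v_s$. The stabilizer of $v_j$ has as fundamental domain a prism $\Pi_j$ over a Euclidean polytope; see Section 2.

\begin{thm}\label{t3}
There is an absolute constant $K$ such that the following hold for all $n\geq2$.

(i) For every $z\in D^n$ there is $v\in\V$ with $|v(z)|^2\leq Kn\,h(z)$.

(ii) A fundamental domain for $\Gamma$ is
$$\bigcup_{j=1}^s\{z\in\Pi_j;\ |u(z)|\geq|v_j(z)|\text{ for all }u\in\V\text{ with }|\langle u,v_j\rangle|\leq Kn\}.$$
All but finitely many of these inequalities hold on the whole of $\Pi_j$.

(iii) The linear order is optimal: both (i) and (ii) are false if $Kn$ is replaced by $(n-1)/20$.

One can take $K=600$ for $n\geq300$, and $K=10^{30}$ for all $n$.
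\end{thm}

The geometric properties found in \cite{FL} persist, and we also find the exact minimum of the height.

\begin{thm}\label{t4}
Let $n=2,3,4$, and let $\F_1$ be the standard fundamental domain of $PSL(2,\Z)$.

(i) The involution $S(w,z_n)=(\bar w,-\bar z_n)$ preserves $\F_n$.

(ii) $\F_n\cap\{w_m=0\}=\F_{n-1}$.

(iii) In the region $h\geq1$, the domain $\F_n$ coincides with the prism $w\in P$, $|\Re z_n|\leq\frac12$.

(iv) The minimum of $h$ on $\F_n$ is $\frac12$ for $n=2,3$, and $\frac14$ for $n=4$.
\end{thm}

\begin{rem}
Rotating the half $y_1\leq0$ of $\F_2$ by $w\mapsto iw$ gives the domain of \cite{FL}. In that paper the matrices have determinant $1$. This makes no difference for even $n$. For $n=3$ it gives a subgroup of index $4$, whose fundamental domain is the union of the four images of $\F_3$ under $w_1\mapsto i^kw_1$.
\end{rem}

\begin{rem}
We do not determine the exact list of faces for $n\geq5$, and we have not optimized $K$. The minimality in Theorem \ref{t2} concerns the whole Ford region; some inequalities in Theorem \ref{t1} are redundant over the prism.
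\end{rem}

\section{Preliminaries}

Let $C$ be the matrix of the Hermitian form $-2h$ in the homogeneous coordinates $(1,w,z_n)$. The group $\Gamma$ consists of the transformations given by Gaussian integer matrices $G$ with $G^*CG=C$. Acting on rows, these matrices are exactly the automorphisms of the unimodular Hermitian lattice $L$. The first row $v$ of $G$ is the image of the constant function $\mathbf 1\in\V$, and
$$h(G(z))=h(z)|v(z)|^{-2},\qquad|\det G'(z)|=|v(z)|^{-n-1}.$$
As in \cite{FL}, a closed set $\F$ is a fundamental domain if it meets every orbit, and if $z,G(z)\in\F$ with $G\neq I$ forces $z\in\partial\F$.

The group $\Gamma_\infty$ is generated by the permutations of the $w_j$, their multiplications by units, and the Heisenberg translations
$$(w,z_n)\mapsto(w+e,\ z_n+i\,w\cdot\bar e+\tfrac i2|e|^2+k),\qquad e\in\E,\ k\in\Z.$$
The lattice $\E$ is the root lattice $D_{2m}$, and we use two standard facts about it \cite[Chapters 4 and 21]{CS}.

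First, its Voronoi cell consists of the points whose two largest real coordinates, in absolute value, add up to at most $1$. Hence $\Pi=\{w\in P,\ |\Re z_n|\leq\frac12\}$ is a fundamental domain for $\Gamma_\infty$.

Second, let $\|p\|_1=\sum(|\Re p_j|+|\Im p_j|)$. Then $\C^m$ is covered by the \emph{cross-polytopes} $\|p-o\|_1\leq1$, $o\in\Z[i]^m\setminus\E$, and the \emph{half-cubes}. A half-cube is the convex hull of those vertices of a unit lattice cube that lie in $\E$. The group $\Gamma_\infty$ is transitive on each of these two families.

\begin{lem}\label{cusps}
There are finitely many cusps. There is exactly one if and only if $n\leq4$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cusps}]
Given $v\in\V$, choose $u\in L$ with $\langle u,v\rangle=-1$. Then $L$ is the orthogonal sum of $\Z[i]u+\Z[i]v$ and a positive unimodular lattice $\Lambda\cong v^\perp/\Z[i]v$ of rank $m$. By adding an element of $v^\perp$ to $u$ we can arrange $q(u)=0$ if $\Lambda$ is odd. If $\Lambda$ is even we can arrange $q(u)=1$, because $L$ is odd. So the orbit of $v$ is determined by the class of $\Lambda$, and there are finitely many classes.

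A positive unimodular $\Z$-lattice of rank at most $7$ has a vector of norm $1$. Hence $\Lambda\cong\Z[i]^m$ for $m\leq3$. For $m\geq4$ take $a=c=1+i$ and $b=(1,1,1,1,0,\dots,0)$. When $m=4$ we have $\langle u,v\rangle\equiv q(u)\pmod{1+i}$ for all $u\in L$, so $\Lambda$ is even. For larger $m$, $\Lambda$ has this even lattice as an orthogonal summand. Thus $\Lambda\not\cong\Z[i]^m$.
\end{proof}

For $z\in D^n$ let $V_+=\{v;\ v(z)=0\}$, and let $V_-$ be the complex line orthogonal to it. The form
$$M_z(v)=q(v)+|v(z)|^2/h(z)$$
equals $\pm q$ on $V_\pm$ and is positive definite. Indeed, by homogeneity we may take $w=0$, $\zeta=h$, where $M_z=|a|^2/h+|b|^2+h|c|^2$. Consequently only finitely many $v\in\V$ have $|v(z)|$ below a given bound, locally uniformly in $z$. We define
$$\Omega_v=\{z;\ |u(z)|\geq|v(z)|\ \ \forall u\in\V\},\qquad\mu_n=\sup_z\min_{v\in\V}M_z(v).$$
Such decompositions are used in \cite{Y} and, for general reductive groups, in \cite{W}. The number $\mu_n$ is a generalized Hermite constant. For $n\leq4$, the Ford region is $\Omega\equiv\Omega_{\mathbf 1}$.

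Any $v\in\V$ can be moved to $\mathbf 1$ by an element of $U(n,1)$; we then speak of \emph{adapted coordinates}. In these coordinates the stabilizer of $v$ preserves $h$ and acts on $w$ as a crystallographic group. The kernel of this action consists of the integer translations of $z_n$. The prism $\Pi_j$ is defined by requiring that $|\Re z_n|\leq\frac12$ and that $w$ lie in a convex fundamental polytope of the crystallographic group of $v_j$.

In adapted coordinates, a nonconstant $u\in\V$ has $c=-\langle u,v\rangle\in\Z[i]\setminus\{0\}$, and $u=c\,\ell_{p,r}$, where
$$\ell_{p,r}=\zeta-w\cdot\bar p+\tfrac12|p|^2-ir,\qquad\bar p=-b/c,\quad r\in\R.$$
We call $p$ the center and, following \cite{FL}, $\delta=|c|$ the dilation parameter of $u$. Then $|u|^2=\delta^2Q_{p,r}$, and
\begin{equation}\label{H}
\Re\ell_{p,r}(z)=H(p)\equiv h(z)+\tfrac12|w-p|^2,\qquad|u(z)|\geq\delta H(p)\geq\delta h(z).
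\end{equation}
In particular $|u(z)|$ increases strictly when $z$ is \emph{raised}, that is, when $\Im z_n$ increases.

\begin{defn}
A nonconstant $u\in\V$ is essential if there is $z\in D^n$ with $|u(z)|=1$ and $|u'(z)|>1$ for all nonconstant $u'\in\V$ not proportional to $u$.
\end{defn}

\begin{lem}\label{ess}
In adapted coordinates, $\Omega_v$ is defined by the inequalities $|u|\geq1$ with $u$ essential. None of them follows from the other inequalities $|u'|\geq1$, $u'\in\V$. An essential row has $\delta\leq\mu_n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ess}]
Suppose $z\notin\Omega_v$ satisfies the essential inequalities. After raising $z$ slightly, the same is true of a neighborhood of $z$. For almost every $w$, two distinct spheres $|u|=1$ cut the $z_n$-plane in arcs of distinct circles. So we may assume that the vertical ray above $z$ contains no point common to two spheres. The last sphere it meets is then essential and has $z$ inside it, a contradiction.

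The second statement follows by lowering the point in the definition slightly. At that point $1/h=M_z(v)\leq\mu_n$, so (\ref{H}) gives the third.
\end{proof}

In the standard coordinates, writing out the condition $c\,\ell_{p,r}\in\V$ shows that types I and II are all the rows with $\delta=1$ and $\delta=\sqrt2$. Type III consists of the rows with $\delta=2$ and $(1+i)p\notin\Z[i]^m$.

\subsection{Outline of the proof}
As in \cite{FL}, we first bound the dilation parameter and then examine the remaining values. The crude bound is $\mu_n=O(n)$. We find a short negative vector in $L$, and then use the circle method to find an orthogonal vector of opposite norm. Their sum is null.

For $n\leq4$ we use the fact that $H(p)-\frac12|p|^2$ is affine in $p$. Convexity then eliminates all but three families of rows. These three occur for $n=4$ and touch the Ford region, so they need separate arguments.

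\section{Proof of the Main Theorems}

\subsection{Crude estimates in all dimensions}

For a lattice of rank $N$ with a positive form $M$, put $\theta(t)=\sum_ve^{-\pi tM(v)}$. We use familiar consequences of Poisson summation; compare \cite{B}. The same sum over a translate of the lattice is at most $\theta(t)$. The function $t^{N/2}\theta(t)$ increases. Differentiating it shows that the mean of $M$ with respect to the weights $e^{-\pi tM}$ is at most $N/(2\pi t)$.

The next lemma is the polynomial argument for sets with few distances \cite{K}. Regev and Stephens-Davidowitz \cite{RS} used a bound of this kind to count short vectors in positive integral lattices.

\begin{lem}\label{poly}
Let $q$ be a quadratic form on $\R^N$. Suppose that on the differences of distinct points of $X\subset\R^N$ it takes at most $d$ values, all nonzero. Then $|X|\leq\binom{N+1+d}{d}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{poly}]
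For $x\in X$ let $f_x(y)=\prod_k(q(y-x)-k)$, where $k$ runs over these values. On $X$ the function $f_x$ is nonzero exactly at $x$, so the $f_x$ are linearly independent. They are polynomials of degree at most $d$ in the $N+1$ functions $y_1,\dots,y_N,q(y)$.
\end{proof}

Now fix $z\in D^n$ and write $M=M_z$. With the form $\Re\langle\,,\rangle$, $L$ is a unimodular $\Z$-lattice of rank $N=2n+2\geq6$, and $|q|\leq M$.

\begin{lem}\label{cover}
Suppose every nonzero null vector of $L$ has $M>4N$. Then for every $x\in L\otimes\R$ there is $v\in L$ with $M(v-x)\leq4N$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cover}]
By Markov's inequality, the vectors with $M\leq N/(4\pi)$ contribute at least half of $\theta(4)$. On their nonzero differences $q$ is a nonzero integer of modulus at most $N/\pi$. Lemma \ref{poly} gives $\theta(4)\leq2^{N+2+2N/\pi}\leq4^N$. Hence $\theta(\frac14)\leq16^N$.

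For $|t|\leq1$, the Gaussian $e^{\pi itq-\pi M}$ has parameter $1\mp it$ on $V_\pm$. Its Fourier transform therefore has modulus at most $e^{-\pi M/(1+t^2)}\leq e^{-\pi M/2}$. By Poisson summation,
$$\Bigl|\sum_{u\in L}e^{\pi itq(u)-\pi M(u)+2\pi i\Re\langle u,x\rangle}\Bigr|\leq\sum_{v\in L}e^{-\pi M(v-x)/2}.$$
Average the sum on the left over $t\in[-1,1]$. Only the null vectors remain, so the average has modulus at least $1-e^{-3\pi N}\theta(\frac14)>\frac12$. If $M(v-x)>4N$ for all $v$, the right side is at most $e^{-\pi N}\theta(\frac14)\leq(16e^{-\pi})^N<\frac12$. This is a contradiction.
\end{proof}

\begin{lem}\label{rep}
Let $n\geq300$. Let $\Lambda$ be an even positive definite $\Z$-lattice of rank $2n$ and Gram determinant $\Delta\leq(150n)^2$. Then every even $k\in[16n,150n]$ equals $|v|^2$ for some $v\in\Lambda$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{rep}]
Lemma \ref{poly} applies to the vectors of norm $j$ with $d=2j$. Summing the binomial series gives $\theta(t)\leq g(t)^{n+1}$, where $g(t)=(1-e^{-\pi t/2})^{-2}$. The dual lattice $\Lambda^*$ consists of $\Delta$ cosets of $\Lambda$. Using also Poisson summation, its theta function satisfies
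\begin{equation}\label{dual}
\theta^*(s)\leq\Delta\,g(s)^{n+1},\qquad\theta^*(s)\leq\Delta\,s^{-n}g(1/s)^{n+1}.
\end{equation}
Note that $g(1)<1.6$ and $g(4)<1.004$.

Put $y=n/(\pi k)\in[\frac1{472},\frac1{50}]$ and $\omega=y+ix$. The number of vectors of norm $k$ is $R=\int_{-1/2}^{1/2}e^{\pi k\omega}\theta(\omega)\,dx$. Poisson summation gives
$$\Delta^{1/2}y^ne^{-n}R=\sum_{\xi\in\Lambda^*}\int_{-1/2}^{1/2}F_\xi\,dx,\qquad F_\xi=(y/\omega)^ne^{\pi ikx-\pi|\xi|^2/\omega}.$$
Call $\xi$ short if $|\xi|^2\leq ny/13$, and long otherwise.

\emph{Short vectors.} Since $\int_\R\omega^{-j}e^{\pi k\omega}dx=2\pi(\pi k)^{j-1}/(j-1)!$ for $j\geq2$,
$$\int_\R F_\xi\,dx=2\pi y^ne^{-n}(\pi k)^{n-1}\sum_{j\geq0}\frac{(-\pi^2k|\xi|^2)^j}{j!\,(n-1+j)!}.$$
For $\xi=0$ this equals $2\pi y\,n^ne^{-n}/n!>2y/\sqrt n$. For $\xi\neq0$ it is a positive multiple of the Bessel function $J_{n-1}(2\pi|\xi|\sqrt k)$. We have $J_\nu>0$ on $(0,\nu]$ by \cite[\S15.3]{Wa}. For short $\xi$ the argument is at most $n\sqrt{4\pi/13}\leq n-1$, so the integral is positive.

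There are at most $e^{4\pi ny/13}\theta^*(4)\leq2^n\Delta$ short vectors. For each of them $\int_{|x|>1/2}|F_\xi|\,dx\leq(2y)^n\leq25^{-n}$. So the short vectors contribute at least $2y/\sqrt n-\Delta(0.9)^n$.

\emph{Long vectors.} Let $|x|\leq\frac12$, $s=y/|\omega|^2$ and $\rho=ys\leq1$. Then $|F_\xi|=\rho^{n/2}e^{-\pi s|\xi|^2}$. We bound the sum $\Sigma$ of these terms over long $\xi$ by means of (\ref{dual}).

CASE 1. If $s\geq8$, then $\Sigma\leq\rho^{n/2}e^{-\pi\rho n/26}\theta^*(s/2)\leq\Delta e^{-\pi n/26}g(4)^{n+1}$.

CASE 2. If $1\leq s\leq8$, then $\rho\leq0.16$ and $\Sigma\leq\Delta(0.4)^ng(1)^{n+1}$.

CASE 3. If $s\leq1$, then $\rho^{1/2}/s=|\omega|<0.51$ and $\Sigma\leq\Delta(0.51)^ng(1)^{n+1}$.

In each case $\Sigma\leq2\Delta(0.9)^n$. So $R>0$ provided
$$3(150n)^2(0.9)^n<2/(472\sqrt n).$$
At $n=300$ the left side is below $1.2\cdot10^{-4}$ and the right side is above $2.4\cdot10^{-4}$. Their ratio decreases for larger $n$.
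\end{proof}

\begin{cor}\label{mu}
We have $\mu_n\leq600n$ for $n\geq300$, and $\mu_n\leq10^{30}n$ for all $n\geq2$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{mu}]
It suffices to find a nonzero null vector satisfying the bound, so we may assume the hypothesis of Lemma \ref{cover}. Apply that lemma to $x\in V_-$ with $M(x)=16N$. We get $u\in L\setminus\{0\}$ with $M(u)\leq36N$, making an angle of at most $\pi/6$ with $V_-$ in the metric $M$. Its components in $V_\pm$ satisfy $M(u_+)\leq\frac13M(u_-)$. Thus $0<-q(u)\leq36N$.

If $\langle v,u\rangle=0$, then $M(v_-)M(u_-)\leq M(v_+)M(u_+)$, because $V_-$ is a complex line. Hence $M(v_-)\leq\frac13M(v_+)$. It follows that $M\leq2|q|$ both on $\C u$ and on $u^\perp$.

Let $n\geq300$. Since $L$ is unimodular, $L\cap u^\perp$ has the same determinant as $L\cap\C u$, which is at most $q(u)^2$. Its even sublattice $\Lambda$ has determinant at most $(72N)^2\leq(150n)^2$. Let $u'=(1+i)^ju$, where $j\geq1$ is the least exponent with $k\equiv-q(u')\geq16n$. Then $k$ is even and $k\leq\max(32n,72N)\leq150n$. Lemma \ref{rep} gives $v\in\Lambda$ with $q(v)=k$. The vectors $u'\pm v$ are nonzero and null, and one of them has $M\leq4k\leq600n$.

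Let $n<300$. We use the theorems of Meyer and Cassels \cite[Chapter 6]{C}: a nondegenerate indefinite integral form $\sum f_{jk}t_jt_k$ in five variables has a nontrivial integer zero with all $|t_j|\leq(3\sum|f_{jk}|)^2$. A lattice is generated by vectors of length at most twice its covering radius. So we can extend $u,iu$ to five independent vectors of $L$ with $M\leq36N\leq108n$. They span a space of signature $(3,2)$, and $|f_{jk}|\leq108n$. We obtain a null vector with $M\leq25\cdot75^4(108n)^5<10^{30}n$.
\end{proof}

\subsection{Fine estimates for $n\leq4$}

Let $\Omega'\subset D^n$ be the $\Gamma_\infty$-invariant set defined by the inequalities of types I and II. By Lemma \ref{ess}, a row with $\delta\geq2$ is not essential if $|v|\geq1$ on $\Omega'$. Choosing $r$ with $|\Im\ell_{p,r}|\leq\frac12$, we see that on $\Omega'$
\begin{equation}\label{basic}
H(p)\geq\tfrac{\sqrt3}2\ \text{ for $p$ of type I},\qquad H(p)\geq\tfrac12\ \text{ for $p$ of type II}.
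\end{equation}
Put $\kappa=1-\frac{\sqrt3}2<0.134$. The letter $\epsilon$ denotes a unit of $\Z[i]$.

\subsubsection{Dimensions two and three}

\begin{lem}\label{three}
If $n\leq3$, then $h\geq\frac12$ on $\Omega'$. Hence $|v|\geq1$ on $\Omega'$ whenever $\delta\geq2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{three}]
Let $n=3$. Using $\Gamma_\infty$, we may assume that $w$ lies in the convex hull of the eight points $o+\epsilon e_j\in\E$, where
$$o=e_1=(1,0),\ e_2=(0,1)\quad\text{or}\quad o=e_1=\tfrac{1+i}2(1,1),\ e_2=\tfrac{1+i}2(1,-1).$$
The second hull is the half-cube. For $n=2$ take $o=e_1=1$ and omit $e_2$.

Put $U_j=(w-o)\cdot\bar e_j$ and $\lambda=\zeta-w\cdot\bar o$. The point $o$ is a center of type II, and $\Im(o\cdot\overline{\epsilon e_j})\in\Z$. So the inequalities with centers $o$ and $o+\epsilon e_j$ read
$$|\lambda+\tfrac{1+i}2+ik|^2\geq\tfrac12,\qquad|1+\lambda+\epsilon U_j+ik|\geq1\qquad(k\in\Z).$$
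The quantities inside the absolute values have positive real parts. We may assume $t\equiv|\Im\lambda|\leq\frac12$. Let $\xi=\Re\lambda$, and let $\rho$ be the largest of the numbers $|\Re U_j|,|\Im U_j|$. Then $\xi\geq0$ and
$$\xi+\xi^2\geq t-t^2,\qquad\xi-\rho\geq-\kappa,\qquad(1+\xi-\rho)^2+(t+\rho)^2\geq1.$$

Suppose $\xi<\rho/2$. The second inequality gives $0<\rho<0.268$, so $\xi<0.134$. The first gives $t<0.19$, and then $0.81t\leq1.134\xi$, so $t<0.7\rho$. The third now gives $1\leq1-\rho+3.14\rho^2<1$, which is absurd.

Thus $\xi\geq\rho/2$. Since $\|U\|_1\leq1$ we have $|U|^2\leq\rho$, and so $h=\frac12+\xi-\frac12|U|^2\geq\frac12$. The last statement follows from (\ref{H}).
\end{proof}

\subsubsection{Dimension four: reduction to three families}
Let $n=4$ and $z\in\Omega'$.

\begin{lem}\label{two}
An essential row with $\delta=2$ is of type III.
\end{lem}

\begin{proof}[Proof of Lemma \ref{two}]
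Otherwise $(1+i)p\in\Z[i]^3$ and $|p|^2\in\Z$, so some $p_j$ is a Gaussian integer. Using $\Gamma_\infty$ we may assume $p_3=0$. The row then involves only $(w_1,w_2,z_4)$. This point satisfies the inequalities of types I and II in dimension three, so $|v(z)|\geq1$ by Lemma \ref{three}.
\end{proof}

\begin{lem}\label{cross}
If $p$ lies in a cross-polytope, then $H(p)\geq\frac{\sqrt3-1}2$. No row with such a center and $\delta>2$ is essential.
\end{lem}

\begin{proof}[Proof of Lemma \ref{cross}]
Let $o$ be the center of the cross-polytope. The affine function $H(p)-\frac12|p-o|^2$ is at least $\frac{\sqrt3-1}2$ at the vertices, hence throughout. Since $\frac{\sqrt3-1}2>1/\sqrt8$, (\ref{H}) settles $\delta^2\geq8$. If $\delta^2=5$, then $\bar cp=-\bar b\in\E$ and $\bar co\notin\E$, so $|p-o|^2\geq\frac15$. Then $H(p)\geq\frac{\sqrt3-1}2+\frac1{10}>1/\sqrt5$.
\end{proof}

It remains to consider centers in the half-cube contained in $0\leq\Re p_j,\Im p_j\leq1$. We introduce coordinates $\lambda,U_1,U_2,U_3$, vanishing at $z^0=(\frac{1+i}2,\frac{1+i}2,\frac{1+i}2,i)$, by
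$$w_j=\tfrac{1+i}2(1+2U_j),\qquad\zeta=1+\lambda+U_1+U_2+U_3.$$
A row becomes $v=k+c\lambda+\beta\cdot U$, where $k=a+c+\frac{1+i}2\sum b_j$ and $\beta_j=c+(1+i)b_j$. Substitution gives
\begin{equation}\label{form}
\langle v,v'\rangle=\tfrac12(\beta\cdot\bar\beta'+c\bar c')-k\bar c'-c\bar k'.
\end{equation}
A null row of $L$ has $b\in\E$. Hence these rows are exactly those with $k,c,\beta_j\in\Z[i]$ and
\begin{equation}\label{cong}
\beta_j\equiv c\ \ (\mathrm{mod}\ 1+i),\quad\sum\beta_j\equiv c\ \ (\mathrm{mod}\ 2),\quad|\beta|^2+|c|^2=4\Re(k\bar c).
\end{equation}

We parametrize the center by $\gamma=\beta/c$, so that $\gamma_j=1-(1+i)\bar p_j$. For every $p\in\C^3$,
$$H(p)=\tfrac14(1+|\gamma|^2)+\Phi(\gamma),\qquad\Phi(\gamma)=\Re(\lambda+\gamma\cdot U).$$
The half-cube becomes the convex hull $\B$ of the triples of units with an even number of imaginary entries. By (\ref{basic}), $\Phi\geq-\kappa$ on $\B$.

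The rows $1+(1+i)(\lambda+\epsilon U_j)$ are of type II. They and their integer translates give
\begin{equation}\label{phi}
\Re(\lambda+\epsilon U_j)\geq\phi\bigl(\Im(\lambda+\epsilon U_j)\bigr),
\end{equation}
where $\phi$ has period $1$ and $\phi(t)=\sqrt{\frac14+t-t^2}-\frac12$ on $[0,1]$. The function $\phi$ is nonnegative and $1$-Lipschitz. By concavity $\phi(t)\geq(\sqrt2-1)|t|$ for $|t|\leq\frac12$. In particular (\ref{phi}) shows that $\Phi(\gamma)\geq0$ whenever $\|\gamma\|_1\leq1$.

\begin{lem}\label{half}
If $\gamma\in\B$ and $\sigma=\|\gamma\|_1$, then
\begin{equation}\label{Hbound}
H(p)\geq\tfrac14(1+|\gamma|^2)-\kappa\max(\sigma-1,0)\geq\tfrac14.
\end{equation}
Consequently $h\geq\frac14$ on $\Omega'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{half}]
The first inequality is already known for $\sigma\leq1$ and $\sigma\geq2$. Let $1<\sigma<2$. The vector $(\|\gamma_j\|_1)\in[0,1]^3$ is a convex combination of $0$--$1$ vectors with one or two nonzero entries, and the latter have total weight $\sigma-1$. Replace each entry $1$ in position $j$ by $\gamma_j/\|\gamma_j\|_1$. This writes $\gamma$ as a convex combination with the same weights.

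At the points with one nonzero entry $\Phi\geq0$. The points with two nonzero entries lie in $\B$, because $(\epsilon_1,\epsilon_2,0)$ is always the midpoint of two vertices of $\B$. Hence $\Phi(\gamma)\geq-\kappa(\sigma-1)$.

The second inequality follows from $\frac14|\gamma|^2\geq\sigma^2/24\geq(\sigma-1)/6$. Finally $h=H(w)$, so the last statement follows from (\ref{Hbound}) and Lemma \ref{cross}.
\end{proof}

\begin{lem}\label{list}
Let $v$ be essential, with $\delta>2$ and $\gamma\in\B$. Up to the order of the $\beta_j$, the list $(\delta^2;|\beta_1|^2,|\beta_2|^2,|\beta_3|^2)$ is one of
$$(8;0,0,0),\qquad(10;2,0,0),\qquad(5;1,1,1).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{list}]
At some point of $\Omega'$ we have $H(p)<1/\delta$. By Lemma \ref{half}, $\delta^2\in\{5,8,9,10,13\}$. From $\Phi\geq-\kappa$ we get
$$|\beta|^2<4\delta-(1-4\kappa)\delta^2.$$
The right side is less than $7$ for $\delta^2=5$, less than $8$ for $\delta^2=8$, and always less than $9$.

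By (\ref{cong}), each $|\beta_j|^2$ has the parity of $\delta^2$. Moreover $|\beta|^2\equiv0\pmod8$ if $\delta^2=8$, and $|\beta|^2\equiv2\pmod4$ if $\delta^2=10$. Apart from the three lists in the statement, this leaves $(10;2,2,2)$ and the following five, which (\ref{Hbound}) excludes:
$$\begin{array}{c|c|c|c|c}
\text{list}&\frac14(1+|\gamma|^2)&\sigma\text{ at most}&H(p)\text{ at least}&1/\delta\text{ at most}\\ \hline
(9;1,1,1)&1/3&1&1/3&1/3\\
(9;5,1,1)&4/9&5/3&0.355&1/3\\
(10;4,2,0)&2/5&7/5&0.346&0.317\\
(13;1,1,1)&4/13&15/13&0.287&0.278\\
(13;5,1,1)&5/13&21/13&0.302&0.278
\end{array}$$

In the case $(10;2,2,2)$ we have $\gamma_j=\frac25\epsilon_j+\frac15\epsilon_j'$ with $\epsilon'_j=\pm i\epsilon_j$. We claim that $\frac53\gamma\in\B$. If $(\epsilon_j)\notin\B$, then $\frac53\gamma$ is the mean of the three vertices obtained by priming one entry. If $(\epsilon_j)\in\B$, give it weight $\frac12$, and give weight $\frac16$ to each vertex obtained by priming two entries.

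Also $\|\frac59\gamma\|_1=1$ and $\gamma=\frac25\cdot\frac53\gamma+\frac35\cdot\frac59\gamma$. Hence $H(p)\geq\frac25-\frac25\kappa>1/\sqrt{10}$, and this case is excluded too.
\end{proof}

\subsubsection{The dilation parameters $\sqrt8$ and $\sqrt{10}$}

\begin{lem}\label{eight}
Rows with the lists $(8;0,0,0)$ and $(10;2,0,0)$ satisfy $|v|\geq1$ on $\Omega'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{eight}]
In the first case (\ref{cong}) shows that $v/c=\lambda+\frac{1\pm i}4$ after an integer translation of $z_4$. Choose $\epsilon$ with $\Re(\epsilon U_1)\leq-|\Im(\epsilon U_1)|$. Then (\ref{phi}) and the Lipschitz property give $\Re\lambda\geq\phi(\Im\lambda)$. Hence $|\lambda+\frac{1\pm i}2|\geq1/\sqrt2$, and the triangle inequality gives $|v/c|\geq1/\sqrt8$.

In the second case a translation gives $v/c=\frac{3\pm i}{10}+\xi$, where $\xi=\lambda+\gamma_1U_1$ and $\|\gamma_1\|_1=\frac35$. Let $\rho=\max(|\Re U_1|,|\Im U_1|)$. By (\ref{phi}), $\Re\lambda\geq\rho$, so $\Re\xi\geq\frac25\rho\geq0$.

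Suppose $|v|<1$, that is, $5|\xi|^2+3\Re\xi\pm\Im\xi<0$. Then $3\Re\xi<|\Im\xi|<\frac15$, so $\rho<\frac16$ and
$$|\Im(\lambda+\epsilon U_1)|\leq|\Im\xi|+\tfrac85\rho<\tfrac12.$$
By (\ref{phi}) the four points $\lambda+\epsilon U_1$ lie in the convex cone $\{\eta;\ \Re\eta\geq(\sqrt2-1)|\Im\eta|\}$. So does $\xi$, which is in their convex hull. This contradicts $3\Re\xi<|\Im\xi|$.
\end{proof}

\subsubsection{The dilation parameter $\sqrt5$}

\begin{lem}\label{five}
A row with the list $(5;1,1,1)$ is not essential.
\end{lem}

\begin{proof}[Proof of Lemma \ref{five}]
Up to a unit, $c=2\pm i$. We treat $c=2+i$. Since (\ref{form}) and (\ref{cong}) are compatible with conjugation, the other case follows by replacing $i$ with $-i$ throughout. After an integer translation of $z_4$ we have $k=1$. The $\beta_j$ are units, and an odd number of them are imaginary.

Put $W_j=\beta_jU_j$ and $T=W_1+W_2+W_3$, so that $v=1+(2+i)\lambda+T$. Consider the rows
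$$A_j^\pm=1+\lambda+T-(1\mp i)W_j,\qquad B_j^\pm=1+(1+i)\lambda+(1\mp i)W_j.$$
By (\ref{cong}) they are of types I and II. They satisfy $A_j^\pm+B_j^\pm=1+v$, and (\ref{form}) gives
$$\langle A_j^-,v\rangle=\langle B_j^+,v\rangle=-1,\qquad\langle B_j^-,v\rangle=-(1-i).$$

Suppose $v$ is essential, and evaluate all rows at the point $z$ in the definition. Then $|v|=1$ and $|A_j^\pm|,|B_j^\pm|>1$. The point $z$ lies both in $\Omega$ and in $\Omega_v$. By Lemma \ref{cusps}, (\ref{basic}) also applies at the cusp $v$. Thus
\begin{equation}\label{both}
\Re A_j^\pm,\ \Re\frac{A_j^-}v,\ \Re\frac{B_j^+}v\geq\frac{\sqrt3}2,\qquad\Re\frac{B_j^-}{1+i},\ \Re\frac{B_j^-}{(1-i)v}\geq\frac12.
\end{equation}

Since $\Re(v/c)>0$, we can write $v=e^{2i\alpha}$ with $-\pi/4<\alpha<\pi/2$. Define $d_j^\pm$ by
$$A_j^\pm=e^{i\alpha}(\cos\alpha+d_j^\pm),\qquad B_j^\pm=e^{i\alpha}(\cos\alpha-d_j^\pm).$$
Then $2e^{i\alpha}d_j^\pm=-i\lambda+T-2(1\mp i)W_j$. Together with $v-1=2ie^{i\alpha}\sin\alpha$, this gives the identity
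\begin{equation}\label{id}
d_1^+=i(d_2^-+d_3^--\sin\alpha),
\end{equation}
and likewise after permuting the indices. For each $d=d_j^\pm$, the inequalities $|\cos\alpha\pm d|>1$ give
\begin{equation}\label{out}
(\Im d)^2>\sin^2\alpha+|\Re d|\,(2\cos\alpha-|\Re d|).
\end{equation}

Adding the two bounds for $A_j^-$ in (\ref{both}), and then the two for $B_j^-$, we get
$$(\cos\alpha+\Re d_j^-)\cos\alpha\geq\tfrac{\sqrt3}2,\qquad(\cos\alpha-\Re d_j^-)\cos(\alpha-\tfrac\pi4)\geq\tfrac1{\sqrt2}.$$
Both cosines are positive. Hence $|\Re d_j^-|\leq\cos\alpha-1/\sqrt2\leq\frac13\cos\alpha$. Now (\ref{out}) gives $(\Im d_j^-)^2>\sin^2\alpha+5(\Re d_j^-)^2$, so
$$|\Im d_j^-|>\tfrac12|\sin\alpha|+|\Re d_j^-|.$$
Two of the three numbers $\Im d_j^-$ have the same sign, say those with $j=2,3$. Put $d=d_1^+$. By (\ref{id}),
$$|\Re d|>|\sin\alpha|+|\Re d_2^-|+|\Re d_3^-|\geq|\Im d|.$$

On the other hand, $|\Im d|\leq|\sin\alpha|+2\cos\alpha-\sqrt2\leq\sqrt5-\sqrt2<\frac{\sqrt3}2$. The bounds for $A_1^+$ and $B_1^+/v$ in (\ref{both}) read
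$$(\cos\alpha\pm\Re d)\cos\alpha-\Im d\,\sin\alpha\geq\tfrac{\sqrt3}2.$$
Therefore $|\Re d|<\cos\alpha$. Then (\ref{out}) gives $|\Im d|>|\Re d|$, a contradiction.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{t3}]
Part (i) is Corollary \ref{mu}.

(ii) By Lemma \ref{ess}, the set in the statement is $\F=\bigcup_j(\Pi_j\cap\Omega_{v_j})$. Given $z$, choose $v\in\V$ minimizing $|v(z)|$. Move $v$ to some $v_j$, and then move the point into $\Pi_j$. This shows that $\F$ meets every orbit.

Each piece of $\F$ is the closure of its interior, as one sees by raising a point. So if $G$ maps an interior point of $\F$ into $\F$, it does so for an open set of points. Choose such a point off the boundaries of the prisms, with a minimizing row that is unique up to units. The point and its image then lie in the same piece, and $G$ stabilizes its cusp. Hence $G=I$.

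A sphere that meets $\Pi_j$ has bounded $p$ and $r$. If also $\delta\leq Kn$, its row lies in a bounded subset of a lattice. This gives the finiteness.

(iii) Work at the cusp $\mathbf 1$. We find $w$ such that $|v(w,z_n)|\geq1$ at every height, for all rows with $0<\delta\leq m/20$. If $m<20$ there are no such rows, so let $m\geq20$. By (\ref{H}), $|v|\geq|\bar cw+\bar b|^2/(2\delta)$. It suffices that each $\bar cw$ have squared distance at least $m/10$ from $\Z[i]^m$.

Choose $w$ uniformly in $\C^m/\Z[i]^m$. For a given $c$ the condition fails with probability at most $(\pi m/10)^m/m!\leq(\pi e/10)^m$. There are at most $(m/10+1)^2$ values of $c$, and the product of these two numbers is less than $1$. So $w$ exists.

Since $h\geq1/\mu_n$ on $\Omega$, these inequalities do not define $\Omega$. By Lemma \ref{ess} there is an essential row with $m/20<\delta\leq\mu_n$. Thus (i) fails with the bound $m/20$. The set in (ii) then contains an open set outside $\F$, so (ii) fails too.
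\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{three}--\ref{five}, every essential row appears in (\ref{table}). By Lemma \ref{ess}, these inequalities define $\Omega$.

Every center in (\ref{table}) is carried to one of the listed centers by a rotation in $\Gamma_\infty$ and a translation in $\Z[i]^m$. For the first two the translation can be taken in $\E$. The same is true for the last two, because multiplying $\frac{1+i}2$ by $i$ changes it by $-1$. The listed centers are clearly inequivalent.

For types I and II, integer translations act transitively on the values of $r$. For $p=(\frac12,\frac12,\frac{1+i}2)$, the rotation $\operatorname{diag}(-1,1,i)$ followed by the Heisenberg translation with $e=(1,0,1)$ fixes $p$ and changes $r$ by $\frac12$ modulo $1$. So there are $n$ orbits.

It remains to show that the representatives are essential. Take the point $z$ with $w=p$ and $\ell_{p,r}(z)=1/\delta$, so that $h=1/\delta$. By (\ref{H}), every other row with $\delta'\geq\delta$ has $|v'(z)|>1$. This settles type I. For type II, each $p'\in\E$ has $|p'-p|\geq1$, so $H(p')\geq\frac1{\sqrt2}+\frac12>1$.

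For type III, each center $p'$ of type II has $|p'-p|^2\geq\frac12$, so $\sqrt2H(p')\geq\frac34\sqrt2>1$. Each $p'\in\E$ has $H(p')\geq1$, with equality only if $p'-p=(\pm\frac12,\pm\frac12,\frac{\pm1\pm i}2)$. Move to $w=p+t(i,2i,0)$, keeping $\ell_{p,r}=\frac12$. A row $\ell_{p',r'}$ of type I that had modulus $1$ now takes the value $1+it(\pm\frac12\pm1)$. For small real $t\neq0$ all other inequalities are therefore strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{cusps} and the proof of Theorem \ref{t3}, $\Pi\cap\Omega$ is a fundamental domain. It is contained in $\F_n$. Suppose $z\in\F_n\setminus\Omega$. By raising and perturbing $z$, we may assume that $w$ is interior to $P$. Then $|y_j|<x_j<1-|y_j|$ for all $j$.

By Theorem \ref{t2}, some inequality in (\ref{table}) fails at $z$. Choose one whose center $p$ is nearest to $w$. For each type, the inequalities with a given center together say that $\Re\ell_{p,r}\geq\psi(\Im\ell_{p,r})$. Here $\psi$ depends only on the type. Its graph consists of circular arcs with slopes at most $1$ in absolute value.

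For $g\in\Z[i]$, the map
$$w_j\mapsto g+i(w_j-g),\qquad z_n\mapsto z_n-(1+i)\bar g(w_j-g)$$
lies in $\Gamma_\infty$. Composing with it and with its inverse changes $\ell_{p,r}$ to $\ell_{p,r}+(1\mp i)Y$, where $Y=(w_j-g)\overline{(p_j-g)}$. Let $g\neq p_j$, so that $Y\neq0$. If $\Re Y\leq0$, one of the increments $\eta=(1\mp i)Y$ has $\Re\eta\leq-|\Im\eta|$ and $\Re\eta<0$. By the Lipschitz property and (\ref{H}), an inequality with a nearer center would then fail. Hence $\Re Y>0$ for all $g\neq p_j$.

Write $p_j=s+it$ with $s,t\in\frac12\Z$. We show that $0\leq s\leq1$ and $|t|\leq1$. Reflecting $w_j$, $p_j$ and $g$ in the lines $\Im=0$ and $\Re=\frac12$, we may assume $s\leq\frac12$ and $t\geq0$. The following cases are impossible.

CASE 1. If $t\geq\frac32$, then $g=i$ gives $\Re Y\leq\frac12(x_j+y_j-1)<0$.

CASE 2. If $s<0$ and $t=1$, then $g=i$ gives $\Re Y=sx_j<0$.

CASE 3. If $s<0$ and $t\leq\frac12$, then $g=0$ gives $\Re Y\leq\frac12(|y_j|-x_j)<0$.

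So $p$ is among the centers in the statement, and $|\Im(w\cdot\bar p)|\leq m$. The value of $r$ that minimizes $Q_{p,r}(z)$ satisfies $|r+\Re z_n+\Im(w\cdot\bar p)|\leq\frac12$, so $|r|\leq n$. Thus one of the inequalities defining $\F_n$ fails at $z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(i) We have $Q_{p,r}\circ S=Q_{\bar p,-r}$. Both $\Pi$ and the list (\ref{table}) are invariant.

(ii) The conditions defining $\Pi$ and the inequalities with $p_m=0$ restrict to those of $\F_{n-1}$. On $\F_{n-1}$ we have $h\geq\frac12$. If $w_m=0$ and $p_m\neq0$, then $H(p)$ is at least $1$, $\frac34$, $\frac12$ for types I, II, III respectively. So the other inequalities hold by (\ref{H}).

(iii) This is immediate from (\ref{H}).

(iv) The lower bounds are Lemmas \ref{three} and \ref{half}. At the points $(1,i)\in D^2$, $(1,0,i)\in D^3$ and $z^0\in D^4$, every $v\in\V$ takes a nonzero Gaussian integer value. So these points lie in $\Pi\cap\Omega$. Their heights are $\frac12$, $\frac12$ and $\frac14$.
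\end{proof}

\end{document}
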